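\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\K}{\mathcal K}

\title{A Resolution of Two Matroid Analogues of Smith's Longest Cycles Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McGuinness conjectured that two highly linked skew circuits of a matroid have total size well below twice the circumference, and proved this for binary matroids.
We prove it for all matroids, by using Ramsey's theorem to find a homogeneous family of links along which both circuits can be rerouted.
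We also disprove the conjecture of Reid and Wu that two largest circuits of a $k$-connected matroid have local connectivity at least $k-1$: there is a binary counterexample for every $k\geq 12$.
\end{abstract}

\maketitle

\section{Introduction}
Smith's conjecture predicts that two longest cycles of a $k$-connected graph have at least $k$ common vertices.
A matroid has no vertices, but the overlap of two circuits $C$ and $D$ is still measured by their \emph{local connectivity}
\[ \sqcap(C,D)=r(C)+r(D)-r(C\cup D). \]
For two intersecting cycles of a graph, this is one less than the number of common vertices.
Reid and Wu proposed the following extension of Smith's conjecture (see \cite{mrww}).
\begin{conjecture}[Reid and Wu]
\label{conj: rw}
In every $k$-connected matroid with $k\geq2$ and at least $2k-2$ elements, any two largest circuits $C$ and $D$ satisfy $\sqcap(C,D)\geq k-1$.
\end{conjecture}
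A second analogue concerns disjoint circuits that are \emph{skew}, meaning that $\sqcap(C,D)=0$.
Write $c(M)$ for the size of a largest circuit of $M$, and $\kappa(C,D)$ for the linkage between $C$ and $D$, which plays the role of the number of disjoint paths between two cycles (see Section \ref{section: prelim}).
\begin{conjecture}[McGuinness \cite{mcg24}]
\label{conj: mcg}
For every $k\geq 0$ there is an integer $\alpha(k)$ such that, in every matroid $M$, skew circuits $C$ and $D$ with $\kappa(C,D)\geq\alpha(k)$ satisfy $|C|+|D|\leq 2c(M)-k$.
\end{conjecture}

\subsection{Previous Results and Approaches}
For graphs, Chen, Faudree, and Gould \cite{cfg} showed that two longest cycles share $\Omega(k^{3/5})$ vertices.
The exponent was raised to $\frac58$ by Groenland, Longbrake, Steiner, Turcotte, and Yepremyan \cite{glsty}, to $\frac23$ by Ma and Zhao \cite{mz}, and to $\frac8{11}$ by Chen \cite{chen}.
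Ma, Ning, and Zhao \cite{mnz} then obtained the linear bound $k/600$.

Much less is known for matroids.
The case $k=2$ of Conjecture \ref{conj: rw} follows from a lemma of Seymour, and further cases are known in restricted classes.
McMurray, Reid, Wei, and Wu \cite{mrww} proved that skew circuits of a connected matroid satisfy $|C|+|D|\leq 2c(M)-2$.
For $k$-connected regular matroids of large enough circumference, McGuinness \cite{mcg05} improved the right side to $2(c(M)-k+1)$.

In 2024, McGuinness \cite{mcg24} proved Conjecture \ref{conj: mcg} for binary matroids.
He passes to a minor by Tutte's linking theorem, and then applies Ramsey's theorem and the unavoidable matrices of Balogh and Bollob\'as \cite{bb} to find long circuits among the sums of fundamental circuits.
The last step depends on the fact that the cycles of a binary matroid form a vector space under symmetric difference.

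\subsection{Our Contribution}
We settle both conjectures, one in each direction.
\begin{theorem}
\label{thm: skew}
Conjecture \ref{conj: mcg} holds for all matroids.
\end{theorem}
\begin{theorem}
\label{thm: counter}
For every $k\geq12$, there is a $k$-connected binary matroid with more than $2k$ elements in which two largest circuits $C$ and $D$ satisfy $\sqcap(C,D)=k-2$.
\end{theorem}
The proof of Theorem \ref{thm: skew} adapts the strategy of Chen \cite{chen}.
He first uses Ramsey's theorem to make the attachments of many joining paths homogeneous.
He then builds two reroutings that together cover both cycles and use each chosen path twice.
The reduction to a minor and the two patterns in Definition \ref{def: homogeneous} also appear in \cite{mcg24}.

In a general matroid there is no cycle space, so a rerouting cannot be written down as a sum.
We instead grow the two reroutings one link at a time, by circuit elimination in sets of nullity two.
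This only determines each new circuit up to some extra elements, and those can later cause gaps in the covering.
We show that there are few such elements, and that the links can be chosen so that their effects cancel over two consecutive steps.

Ramsey's theorem alone also allows a mixed pattern, which we exclude using skewness.
Without skewness, this pattern is a real obstruction.
\begin{proposition}
\label{prop: mixed}
For every $t\geq1$, there is a binary matroid with disjoint largest circuits $C$ and $D$ such that $\sqcap(C,D)=4$ and $\kappa(C,D)=t+4$.
\end{proposition}
The proof of Theorem \ref{thm: counter} reuses the doubled cycle underlying this example, together with a random linear code.
Note that it violates Conjecture \ref{conj: rw} by exactly one, and we do not know whether $\sqcap(C,D)$ must tend to infinity with $k$.
Our bound on $\alpha(k)$ is of Ramsey type and is unlikely to be close to optimal.

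\subsection{Roadmap}
Section \ref{section: prelim} collects the matroid facts that we need, and Section \ref{section: skew} proves Theorem \ref{thm: skew}.
Section \ref{section: counter} proves Proposition \ref{prop: mixed}, and then Theorem \ref{thm: counter} assuming the existence of a certain code.
That code is constructed in Appendix \ref{section: code}.

\section{Preliminaries and Conventions}
\label{section: prelim}
We follow the terminology of \cite{oxley}, and we write $E$ for the ground set.

\subsection{Nullity and Connectivity}
The \emph{nullity} of a set $A$ is $\nu(A)=|A|-r(A)$.
Deleting an element of $A$ lowers the nullity by one if the element lies in a circuit contained in $A$, and leaves it unchanged otherwise.
A set of nullity one contains exactly one circuit.
For circuits $C$ and $D$, we have
\begin{equation}
\label{eq: sqcap}
\sqcap(C,D)=|C\cap D|+\nu(C\cup D)-2.
\end{equation}
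The \emph{connectivity function} is
\[ \lambda(A)=r(A)+r(E\setminus A)-r(E)=\nu(E)-\nu(A)-\nu(E\setminus A). \]
A matroid is \emph{$k$-connected} if $\lambda(A)\geq\min\{|A|,|E\setminus A|,k-1\}$ for all $A\subseteq E$.
The \emph{linkage} $\kappa(C,D)$ of disjoint sets is the minimum of $\lambda(A)$ over $C\subseteq A\subseteq E\setminus D$.

The following standard fact will be our substitute for addition of cycles.
\begin{lemma}
\label{lem: modular}
Let $\Gamma$ and $Z$ be distinct circuits with $\nu(\Gamma\cup Z)\leq2$, and let $e\in\Gamma\cap Z$.
Then $(\Gamma\cup Z)\setminus\{e\}$ contains a unique circuit, and this circuit contains $\Gamma\triangle Z$.
\end{lemma}
\begin{proof}
The dual of the restriction to $\Gamma\cup Z$ is loopless of rank two, so the circuits in $\Gamma\cup Z$ are the complements of its parallel classes.
Two of these classes are $Z\setminus\Gamma$ and $\Gamma\setminus Z$, and $e$ lies in a third.
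\end{proof}

\subsection{Links}
We use Tutte's linking theorem \cite{tutte} in the following form.
\begin{theorem}[Tutte]
\label{thm: tutte}
For disjoint sets $C$ and $D$ in a matroid $M$, the linkage $\kappa_M(C,D)$ is the maximum of $\sqcap_{M/Y}(C,D)$ over all $Y\subseteq E\setminus(C\cup D)$.
\end{theorem}
The next lemma is essentially the reduction in \cite[\S3]{mcg24}.
\begin{lemma}
\label{lem: minor}
Let $C$ and $D$ be skew circuits of $M$ with $\kappa_M(C,D)=t$.
Then $M$ has a minor $N$ on a disjoint union $C\cup D\cup X$, with $|X|=t$, in which $C$ and $D$ are circuits and
\begin{equation}
\label{eq: links}
\nu(C\cup S)=\nu(D\cup S)=1,\qquad \nu(C\cup D\cup S)=|S|+2\qquad\text{for all $S\subseteq X$.}
\end{equation}
\end{lemma}
\begin{proof}
By Theorem \ref{thm: tutte}, there is a minimal set $Y$ for which
\[ r(C\cup Y)+r(D\cup Y)-r(C\cup D\cup Y)-r(Y)=t. \]
Suppose that some $y\in Y$ is spanned by $(C\cup Y)\setminus\{y\}$.
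Removing $y$ from $Y$ does not change the first and third terms, and by submodularity it does not decrease $r(D\cup Y)-r(Y)$.
This contradicts minimality.
Hence $r(C\cup Y)=r(C)+|Y|$, and likewise for $D$.
By skewness, $r(C\cup D\cup Y)=r(C\cup D)+|Y|-t$.

Let $Y_0\subseteq Y$ be a basis of $Y$ in $M/(C\cup D)$, and set $X=Y\setminus Y_0$ and $N=(M/Y_0)|(C\cup D\cup X)$.
Then $|X|=t$ and $N|(C\cup D)=M|(C\cup D)$.
Moreover, $C\cup D$ spans $N$, and the elements of $X$ are coloops of both $N|(C\cup X)$ and $N|(D\cup X)$.
This gives \eqref{eq: links}.
\end{proof}
We call the elements of $X$ \emph{links}.

\section{Proof of Theorem \ref{thm: skew}}
\label{section: skew}

\subsection{Setup}
Fix an integer $g\geq1$, and let $N$ be as in Lemma \ref{lem: minor}.
Put $U=C\cup D$ and $n=|U|$.
Throughout this section, we assume that
\begin{equation}
\label{eq: short}
\text{every circuit of $N$ has fewer than $\tfrac n2+g$ elements.}
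\end{equation}
Our goal is a contradiction when $t$ is large in terms of $g$, so we may assume that $t\geq 20g$.
By \eqref{eq: links}, deleting $C$ or $D$ from $N$ lowers the nullity by $t+1$, so $|C|,|D|>20g$.
By \eqref{eq: short}, both $|C|$ and $|D|$ differ from $\frac n2$ by less than $g$.

Although $N$ need not be binary, each single link behaves as if it were.
\begin{lemma}
\label{lem: sides}
Each link $x$ determines a partition of $C$ into two \emph{sides} and a partition of $D$ into two sides, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The union of $\{x\}$, a side of $C$, and a side of $D$ is a circuit.
\item The size of a side of $C$ differs from $|C|/2$ by less than $g$, and likewise for $D$.
\item Let $S\subseteq X$, and let $e,e'$ be both in $C$ or both in $D$. If they are on the same side for every $x\in S$, then every circuit in $U\cup S$ contains both or neither of them.
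\item Distinct links determine distinct partitions of $C$, and distinct partitions of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq: links}, the dual of $N|(U\cup\{x\})$ is loopless of rank three, and $C$ and $D$ each have rank two in it.
Thus each of them splits into at least two parallel classes.
The sets $C\cup\{x\}$ and $D\cup\{x\}$ are lines of this dual, being complements of circuits, and they meet in $\{x\}$.
If $A\subseteq C$ and $B\subseteq D$ are parallel classes, then the line through $A$ and $B$ meets these two lines exactly in $A$ and $B$.
Hence $\{x\}\cup(C\setminus A)\cup(D\setminus B)$ is a circuit of $N$.

If $C$ had three or more classes, then the smallest choices of $A$ and $B$ would give a circuit of size greater than $\frac23|C|+\frac12|D|>\frac n2+g$.
So $C$ has exactly two classes, and so does $D$.
These are the sides, and (i) follows.
Applying \eqref{eq: short} to the two larger sides gives (ii).

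For (iii), say $e,e'\in C$.
For each $x\in S$, part (i) gives a circuit that meets $X$ in $\{x\}$ and avoids $e$ and $e'$.
Together with $D$, these circuits show that $(U\cup S)\setminus\{e,e'\}$ has nullity at least $|S|+1$.
This is the nullity of $(U\cup S)\setminus\{e\}$, so no circuit in $U\cup S$ contains $e'$ without $e$.
The same holds with $e$ and $e'$ exchanged.

For (iv), suppose that the two links in $S=\{x,x'\}$ determine the same partition of $C$, and take $e,e'\in C$ on different sides.
By (iii), every circuit in $(U\cup S)\setminus\{e,e'\}$ avoids $C$.
This set therefore has nullity one, although $\nu(U\cup S)=4$, which is impossible.
\end{proof}
A \emph{labeling} of a link $x$ gives the values $0$ and $1$ to the two sides of $C$, and also to the two sides of $D$.
We write $x(e)$ for the value at $e\in U$.
A labeling may be complemented on $C$ and on $D$ independently.
For labeled links $x$ and $x'$, set
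\[ Z_x=\{x\}\cup\{e\in U:x(e)=1\},\qquad \delta_C(x,x')=|\{e\in C:x(e)\neq x'(e)\}|, \]
and define $\delta_D$ in the same way.
By Lemma \ref{lem: sides}, $Z_x$ is a circuit, and both distances are positive when $x\neq x'$.
\begin{lemma}
\label{lem: metrics}
If $\delta_C(x,x')\leq|C|/2$ and $\delta_D(x,x')\leq|D|/2$, then $|\delta_C(x,x')-\delta_D(x,x')|<2g$.
\end{lemma}
\begin{proof}
We may assume that $x\neq x'$.
By Lemma \ref{lem: sides}(ii), for each $\varepsilon\in\{0,1\}$ the number of $e\in D$ with $x(e)=x'(e)=\varepsilon$ exceeds $\frac12(|D|-2g-|D|/2)>0$.
Choose $b\in D$ with $x(b)=x'(b)=0$.
After complementing both labelings on $C$ if necessary, we can also choose $a\in C$ with $x(a)=0$ and $x'(a)=1$.

Consider the circuits $\Gamma=Z_x$ and
\[ Z=\{x'\}\cup\{e\in C:x'(e)=0\}\cup\{e\in D:x'(e)=1\}. \]
They share an element of $D$, and both lie in $(U\cup\{x,x'\})\setminus\{a,b\}$, which has nullity two.
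By Lemma \ref{lem: modular}, some circuit contains $\Gamma\triangle Z$.
Hence
\[ |C|-\delta_C(x,x')+\delta_D(x,x')<\tfrac n2+g<|C|+2g. \]
The other inequality follows by exchanging $C$ and $D$.
\end{proof}

\subsection{Homogenizing the Links with Ramsey}
We now look for many links that attach to $C$ and to $D$ in the same simple way.
\begin{definition}
\label{def: homogeneous}
A sequence $x_0,\dots,x_T$ of labeled links is \emph{homogeneous} if there are \emph{witnesses} $a_0,\dots,a_T\in C$ and $b_0,\dots,b_T\in D$ such that $x_j(a_i)=x_j(b_i)$ for all $i,j$, and either
\begin{enumerate}[label=(\roman*)]
\item this common value is $1$ exactly when $j=i$ (\emph{star type}), or
\item this common value is $1$ exactly when $j\leq i$ (\emph{chain type}).
\end{enumerate}
\end{definition}
A subsequence of a homogeneous sequence is again homogeneous, with the corresponding witnesses.
We first treat one circuit at a time, using a variant of the theorem in \cite{bb}.
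A binary word is \emph{monotone} if it changes value at most once.
\begin{lemma}
\label{lem: ramsey}
For every $s$ there is an integer $R(s)$ such that every sequence of $R(s)$ functions from a set $A$ to $\{0,1\}$ has a subsequence $f_1,\dots,f_s$ for which either
\begin{enumerate}[label=(\alph*)]
\item the word $f_1(a)\cdots f_s(a)$ is monotone for every $a\in A$, or
\item there are $\varepsilon\in\{0,1\}$ and $a_1,\dots,a_s\in A$ such that $f_j(a_i)=\varepsilon$ exactly when $j=i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Color each triple of indices according to whether some element of $A$ reads $010$ on it, or failing that $101$, or neither.
By Ramsey's theorem, either (a) holds, or we may pass to a long subsequence in which every triple $\tau$ has an element $a(\tau)$ reading one fixed word $\sigma_1\sigma_2\sigma_3\in\{010,101\}$.

Next, color each quadruple $Q$ by the four values $f_h(a(Q\setminus\{h\}))$ with $h\in Q$, listed in order.
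A second application of Ramsey's theorem gives a subsequence, reindexed by $1,\dots,6s+4$, and constants $\gamma_0,\dots,\gamma_3$ such that $f_h(a(\tau))=\gamma_p$ whenever $h\notin\tau$ and exactly $p$ members of $\tau$ precede $h$.

There are indices $0\leq p<l\leq q\leq3$ with $\gamma_p=\gamma_q\neq\sigma_l$.
This is clear if $\gamma_p=\gamma_q$ for some $q\geq p+2$, because consecutive letters of $\sigma$ differ.
Otherwise $\gamma_0=\gamma_1\neq\gamma_2=\gamma_3$, and since $\sigma_1=\sigma_3$, we may take $(p,l,q)$ to be $(0,1,1)$ or $(2,3,3)$.

For $i\in[s]$, define a triple $\tau_i$ as follows.
Its first $p$ members lie in $\{1,2\}$, and its last $3-q$ members lie in $\{6s+3,6s+4\}$.
The remaining members are consecutive integers, placed so that the $l$th member of $\tau_i$ is $6i$.
Then $f_{6j}(a(\tau_i))$ equals $\sigma_l$ for $j=i$ and $\gamma_p$ for $j\neq i$, so (b) holds.
\end{proof}
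\begin{lemma}
\label{lem: extract}
If $t$ is sufficiently large in terms of $T$ and $g$, then there is a homogeneous sequence $x_0,\dots,x_T$.
\end{lemma}
\begin{proof}
Set $s=4(T+1)$ and $h=g(s+3)$, and suppose that $t\geq R(R(8sh+1))$.
Label the links arbitrarily, and apply Lemma \ref{lem: ramsey} first on $C$ and then on $D$.
If (b) holds both times, then we obtain a sequence of star type after complementing where necessary.

Otherwise, we may assume by symmetry that there is a sequence of $8sh+1$ links on which every element of $C$ reads a monotone word.
Then $\delta_C$ is additive along the sequence, and its total is at most $|C|$.
So in some stretch of $sh+1$ consecutive links, all distances $\delta_C$ are at most $|C|/8$.
Let $y_0,\dots,y_s$ consist of every $h$th link of this stretch.
By additivity, $\delta_C(y_{i-1},y_i)\geq h$ for all $i\in[s]$.

Relabel on $D$ so that $\delta_D(y_0,y_i)\leq|D|/2$ for all $i$.
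Lemma \ref{lem: metrics} gives $\delta_D(y_0,y_i)<|C|/8+2g$, and hence
\[ \delta_D(y_i,y_j)<|C|/4+4g\leq |C|/2-g<|D|/2 \]
for all $i,j$.
Thus Lemma \ref{lem: metrics} applies to every pair, and the additivity of $\delta_C$ yields
\[ \sum_{i=1}^s\delta_D(y_{i-1},y_i)-\delta_D(y_0,y_s)<2g(s+1). \]
Each element of $D$ contributes a nonnegative amount to the left side, and it contributes at least two if its word on $y_0,\dots,y_s$ is not monotone.
So fewer than $g(s+1)$ elements of $D$ have a word that is not monotone.

On the other hand, $\delta_D(y_{i-1},y_i)>h-2g=g(s+1)$.
Therefore, for each $i\in[s]$, there are $a_i\in C$ and $b_i\in D$ whose words change exactly once, namely between $y_{i-1}$ and $y_i$.
For some $T+1$ values of $i$, all the $a_i$ change in the same direction and all the $b_i$ change in the same direction.
After complementing on $C$ or on $D$, all of these changes go from $1$ to $0$.
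The corresponding links $y_{i-1}$, with witnesses $a_i$ and $b_i$, form a sequence of chain type.
\end{proof}

\subsection{Rerouting}
A homogeneous sequence lets us add its links to $C$ and to $D$ one at a time.
\begin{lemma}
\label{lem: route}
Let $x_0,\dots,x_T$ be homogeneous.
There are circuits $\Gamma_0=C,\Gamma_1,\dots,\Gamma_T$ and $\Gamma_0'=D,\Gamma_1',\dots,\Gamma_T'$ such that, for all $j\in[T]$,
\begin{equation}
\label{eq: step}
\Gamma_{j-1}\triangle Z_{x_j}\subseteq\Gamma_j\subseteq\Gamma_{j-1}\cup Z_{x_j},
\qquad
\Gamma_{j-1}'\triangle Z_{x_j}\subseteq\Gamma_j'\subseteq\Gamma_{j-1}'\cup Z_{x_j}.
\end{equation}
The circuits $\Gamma_j$ and $\Gamma_j'$ depend only on the type, on $x_0,\dots,x_j$, and on their witnesses.
\end{lemma}
\begin{proof}
By symmetry, it suffices to construct the $\Gamma_j$.
Let $e_0=b_0$.
For $j\geq1$, let $e_j=a_j$ in the star type.
In the chain type, let $e_j=a_j$ for odd $j$ and $e_j=b_j$ for even $j$.
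We show by induction that
\[ U_j=(U\cup\{x_1,\dots,x_j\})\setminus\{e_0,\dots,e_j\} \]
has nullity one, and that its circuit $\Gamma_j$ satisfies \eqref{eq: step}.
For $j=0$, the nullity is one and the circuit is $C$.

Let $j\geq1$.
Since $x_j(e_i)=0$ for all $i<j$, the set $U_{j-1}\cup\{x_j\}$ contains both $\Gamma_{j-1}$ and $Z_{x_j}$, and so it has nullity two.
We also have $e_j\in Z_{x_j}$.
If $e_j\in\Gamma_{j-1}$, then $U_j$ has nullity one, and Lemma \ref{lem: modular} completes the induction step.

It remains to check that $e_j\in\Gamma_{j-1}$.
In the star type, $e_j$ lies in $\Gamma_0$ and in none of $Z_{x_1},\dots,Z_{x_{j-1}}$, so this follows from \eqref{eq: step}.
In the chain type, it is clear for $j=1$.
For $j\geq2$, the elements $e_j$ and $e_{j-2}$ are both in $C$ or both in $D$, and each of $x_1,\dots,x_{j-2}$ takes the value $1$ on both.
Since $e_{j-2}\notin\Gamma_{j-2}$, Lemma \ref{lem: sides}(iii) gives $e_j\notin\Gamma_{j-2}$.
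As $e_j\in Z_{x_{j-1}}$, we conclude from \eqref{eq: step} that $e_j\in\Gamma_{j-1}$.
\end{proof}
Note that $\Gamma_j$ and $\Gamma_j'$ both contain $x_1,\dots,x_j$.
In a binary matroid they would also partition $U$, and we would be done.
In general they need not cover $U$, so we choose the sequence with more care.

\subsection{Proof of Theorem \ref{thm: skew}}
Let $T=2^{(2g^2+1)g}$, and take $t$ large enough that Lemma \ref{lem: extract} gives a homogeneous sequence with $T+1$ terms.
We keep its first term $x_0$ and select a subsequence $x_1,\dots,x_{g+1}$ of the others, applying Lemma \ref{lem: route} to the terms selected so far.

For $e\in U$, let $\mu_j(e)$ be the number of the circuits $\Gamma_j,\Gamma_j'$ that contain $e$.
Then $\mu_0(e)=1$, and \eqref{eq: step} gives
\begin{equation}
\label{eq: mu}
\mu_{j+1}(e)=\mu_j(e)\ \text{ if $x_{j+1}(e)=0$},\qquad
\mu_{j+1}(e)\geq2-\mu_j(e)\ \text{ if $x_{j+1}(e)=1$}.
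\end{equation}
Let $H_j=\{e:\mu_j(e)=0\}$ and $O_j=\{e:\mu_j(e)=2\}$.
By \eqref{eq: short}, we have
\begin{equation}
\label{eq: defect}
n+|O_j|-|H_j|\leq|\Gamma_j|+|\Gamma_j'|<n+2g.
\end{equation}
For $0\leq j\leq g$, we maintain a set $X_j$ of terms later than $x_j$ such that
\begin{enumerate}[label=(\roman*)]
\item all links in $X_j$ agree on $O_j$ and take the value $1$ on $H_j$, and
\item $|O_j|\leq2gj$ and $|X_j|\geq2^{(2g^2+1)(g-j)}$.
\end{enumerate}
Since $H_0=O_0=\emptyset$, we can let $X_0$ consist of all $T$ terms after $x_0$.
Given $X_j$, we always let $x_{j+1}$ be its earliest term.

Suppose that $j<g$, and let $e\in H_{j+1}$.
If $x_{j+1}(e)=0$, then $e\in H_j$ by \eqref{eq: mu}, contrary to (i).
So $x_{j+1}(e)=1$, and \eqref{eq: mu} forces $e\in O_j$.
By (i), every link in $X_j$ takes the value $1$ at $e$.
We have also shown that $H_{j+1}\subseteq O_j$, so \eqref{eq: defect} gives $|O_{j+1}|\leq2g(j+1)\leq2g^2$.
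Let $X_{j+1}$ be a largest subset of $X_j\setminus\{x_{j+1}\}$ whose links agree on $O_{j+1}$.
Then (i) and (ii) hold for $j+1$.

Finally, we claim that $\mu_g(e)+\mu_{g+1}(e)\geq2$ for every $e\in U$.
If $x_{g+1}(e)=1$, this is \eqref{eq: mu}.
If $x_{g+1}(e)=0$, then $e\notin H_g$ by (i), so $\mu_{g+1}(e)=\mu_g(e)\geq1$.
Counting the links as well, we obtain
\[ |\Gamma_g|+|\Gamma_g'|+|\Gamma_{g+1}|+|\Gamma_{g+1}'|\geq2n+4g+2, \]
which contradicts \eqref{eq: short}.

Hence $c(M)\geq c(N)\geq\frac n2+g$ whenever $\kappa_M(C,D)$ is large enough in terms of $g$.
Taking $g\geq k/2$ proves the theorem. \qed

\section{Proofs of Proposition \ref{prop: mixed} and Theorem \ref{thm: counter}}
\label{section: counter}
We specify a binary matroid by its cycle space, a subspace of $\F^E$, and we identify vectors with their supports.
The circuits are the minimal nonempty cycles, and $\nu(A)$ is the dimension of the space of cycles contained in $A$.

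\subsection{Proof of Proposition \ref{prop: mixed}}
Let $C_1,\dots,C_5,D_1,\dots,D_5$ be disjoint sets of size $L=2t^2+1$.
Put $C=\bigcup_j C_j$ and $D=\bigcup_j D_j$, and add new elements $X=\{x_1,\dots,x_t\}$.
Choose sets $A_1\subset\dots\subset A_t\subset C_1$ with $|A_i|=i$, and disjoint sets $B_1,\dots,B_t\subset D_1$ of size $2t$.
The cycle space has as a basis the set $C$, the five sets $C_j\cup D_j$, and the $t$ sets
\[ Z_i=\{x_i\}\cup A_i\cup B_i\cup C_2\cup C_3. \]
Thus the links form a chain on $C$ and a star on $D$.

Both $C$ and $D$ are circuits, and $\sqcap(C,D)=4$ by \eqref{eq: sqcap}.
A cycle that meets $X$ meets both $C_1$ and $D_1$.
Hence $\lambda(A)=(t+6)-2$ whenever $C\subseteq A\subseteq C\cup X$, and so $\kappa(C,D)=t+4$.

Suppose that a circuit $\Gamma$ has more than $5L$ elements.
Write $\Gamma=z+\sum_{i\in I}Z_i$, where $z$ is a cycle in $C\cup D$.
Either $z$ contains exactly one of $C_j,D_j$ for every $j$, or it contains both or neither for every $j$.
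Also, $\Gamma$ contains no $C_j\cup D_j$, since it is a circuit.

If $|I|$ is odd, then $\Gamma$ meets only two of the sets $C_j\cup D_j$ with $j\geq2$, so $|\Gamma|\leq4L+t$.
If $|I|$ is even and $z$ is of the second kind, then $|\Gamma|\leq2L+t$.
So $|I|$ is even, $z$ is of the first kind, and $I\neq\emptyset$.
If $D_1\subseteq z$, then $|\Gamma|\leq5L+t+|I|-2t|I|<5L$.
If $C_1\subseteq z$, then $\Gamma$ contains $\{x_i\}\cup A_i\cup B_i$ for $i=\min I$.
Thus $\Gamma$ properly contains a cycle obtained from $Z_i$ by replacing $C_2$ with $D_2$ and $C_3$ with $D_3$ as needed.
Every case is contradictory, so $C$ and $D$ are largest circuits. \qed

\subsection{The Construction for Theorem \ref{thm: counter}}
To obtain high connectivity everywhere, we replace the series classes above by copies of a code.
Set $m=k-1\geq11$.
The following claim is proved in Appendix \ref{section: code}.
\begin{claim}
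\label{claim: code}
There are an integer $\ell>4m+2$, subspaces $\K_0\subset\K\subset\F^\ell$ with $\dim\K-\dim\K_0=m$, and a word $f\in\K\setminus\K_0$ of weight $L\geq4$ such that
\begin{enumerate}[label=(\roman*)]
\item every other nonzero word of $\K$ has weight at most $L-3$ and is not contained in $f$,
\item for each set $J$ of at most $2m+1$ coordinates, $\K_0$ projects onto $\F^J$, and no nonzero word of $\K$ is contained in $J$, and
\item the words of $\K$ contained in any set of at most $\ell/2$ coordinates form a space of dimension at most one.
\end{enumerate}
\end{claim}
Let $W$ be the binary vector space spanned by $e_1,\dots,e_m$ subject only to $e_1+\dots+e_m=0$, so that $\dim W=m-1$.
Let $\Pi=[m]\times\{1,2\}$, and write $e_P=e_i$ for $P=(i,j)\in\Pi$.
Choose vectors $w_P\in W$ such that, for all distinct $P,Q\in\Pi$,
\begin{equation}
\label{eq: twist}
w_P+w_Q\notin\{e_1,\dots,e_m\}+\{0,e_P\}+\{0,e_Q\}.
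\end{equation}
This can be done greedily, since at most $4m(2m-1)<2^{m-1}$ vectors are forbidden at each step.
Using new basis vectors $y$ and $p_P$, define
\[ V=W\oplus\langle y\rangle\oplus\langle p_P:P\in\Pi\rangle. \]

For each $P\in\Pi$, the ground set $E$ contains one \emph{connector}, with associated vector $v_P=p_P+y+w_P$, and two \emph{blocks}.
Each block $\beta$ is a copy of $[\ell]$ and carries a copy of $\K$.
For a block $\beta$ belonging to $P$, fix a linear surjection
\[ \varphi_\beta:\K\to W\oplus\langle p_P\rangle \]
with kernel $\K_0$.
We require that $\varphi_\beta(f)=p_P$ for the first block of $P$, and $\varphi_\beta(f)=p_P+e_P$ for the second.

A cycle of $M$ consists of a word $u_\beta\in\K$ on each block, together with the connectors indexed by a set $I\subseteq\Pi$, such that
\begin{equation}
\label{eq: cycle}
\sum_\beta\varphi_\beta(u_\beta)+\sum_{P\in I}v_P=0.
\end{equation}
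Let $C$ be the union of the copies of $f$ on the $2m$ blocks belonging to $[m]\times\{1\}$.
Define $D$ in the same way using $[m]\times\{2\}$.

By Claim \ref{claim: code}(i), a cycle in $C\cup D$ has $u_\beta\in\{0,f\}$ for every $\beta$.
By \eqref{eq: cycle}, it uses both or neither of the blocks of each $P$, and the vectors $e_P$ that it uses sum to zero.
Therefore $C$ and $D$ are disjoint circuits of size $2mL$, and $\nu(C\cup D)=2m-(m-1)$.
By \eqref{eq: sqcap},
\begin{equation}
\label{eq: value}
\sqcap(C,D)=m-1=k-2.
\end{equation}

\begin{lemma}
\label{lem: largest}
Every circuit of $M$ has at most $2mL$ elements.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a circuit that meets $b$ blocks and contains $h$ connectors.
Call the corresponding $b+h$ summands of \eqref{eq: cycle} its \emph{terms}.
No proper nonempty subfamily of the terms sums to zero, so they span a space of dimension $b+h-1$.

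By considering the coordinate $y$, we see that $h$ is even.
Each coordinate $p_P$ is nonzero in exactly zero or two terms.
If $P\in I$, then it is nonzero in $v_P$ and in one block term.
Let $q$ be the number of $P$ for which it is nonzero in two block terms.
Put $\eta=1$ if $h>0$, and $\eta=0$ otherwise.
Then $b\geq2q+h$, and the terms lie in a subspace of dimension $m-1+q+h+\eta$.
Hence
\begin{equation}
\label{eq: count}
2q+h\leq b\leq m+q+\eta,
\end{equation}
and consequently $b\leq2m+2\eta-h$.

Suppose that $|\Gamma|>2mL$.
Since $|\Gamma|\leq bL+h$ and $L\geq4$, we must have $h=2$ and $b=2m$.
By Claim \ref{claim: code}(i), all $2m$ nonzero words $u_\beta$ equal $f$.
By \eqref{eq: count}, we have $q=m-1$.
So $\Gamma$ uses both blocks for $m-1$ members of $\Pi$, and one block and the connector for two further members $P$ and $Q$.

Each of the first $m-1$ pairs of terms sums to one of $e_1,\dots,e_m$.
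These sums are distinct, because $\Gamma$ is a circuit, so their total is the remaining vector $e_i$.
Now \eqref{eq: cycle} gives $w_P+w_Q\in e_i+\{0,e_P\}+\{0,e_Q\}$, which contradicts \eqref{eq: twist}.
\end{proof}

\begin{lemma}
\label{lem: connected}
The matroid $M$ is $(m+1)$-connected.
\end{lemma}
\begin{proof}
For $A\subseteq E$, let $\K_\beta(A)$ be the space of words on $\beta$ that are contained in $A$.
Let $V(A)$ be spanned by the spaces $\varphi_\beta(\K_\beta(A))$ and the vectors of the connectors in $A$.
By \eqref{eq: cycle}, the nullity of $A$ is $\sum_\beta\dim\K_\beta(A)$, plus the number of connectors in $A$, minus $\dim V(A)$.
Since $V(E)=V$, every partition $(A,B)$ of $E$ satisfies
\begin{equation}
\label{eq: lambda}
\lambda(A)=\sum_\beta\lambda_\beta+\dim V(A)+\dim V(B)-\dim V,
\end{equation}
where $\lambda_\beta=\dim\K-\dim\K_\beta(A)-\dim\K_\beta(B)$.

Let $j_\beta$ be the smaller of $|A\cap\beta|$ and $|B\cap\beta|$, and call $\beta$ \emph{split} if $j_\beta>2m+1$.
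For a split block, parts (ii) and (iii) of Claim \ref{claim: code} give $\lambda_\beta\geq2m$.
If $\beta$ is not split, say that it is \emph{owned} by the part containing most of its elements.
In that case, Claim \ref{claim: code}(ii) shows that $\lambda_\beta=j_\beta$, and that the words contained in the owner map onto all of $\varphi_\beta(\K)$.
Indeed, any word can be cleared on the other $j_\beta$ coordinates by adding a word of $\K_0$.

It follows that if $s$ blocks are split, then $V(A)+V(B)$ has codimension at most $sm$ in $V$.
So \eqref{eq: lambda} gives $\lambda(A)\geq sm$, and we may assume that $s=0$.
Then
\[ \lambda(A)=\sum_\beta j_\beta+\dim(V(A)\cap V(B)). \]

Suppose first that each part owns a block.
Then both $V(A)$ and $V(B)$ contain $W$.
Modulo $W$, the blocks and connectors give the vectors $p_P$, $p_P$, and $p_P+y$ for $P\in\Pi$.
These represent the cycle matroid of $K_{2,2m}$ with some edges doubled, which is connected.
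Hence $V(A)/W$ and $V(B)/W$ intersect nontrivially, and $\lambda(A)\geq m$.

Otherwise, we may assume that $A$ owns every block.
Then $V(A)$ contains the hyperplane $W\oplus\langle p_P:P\in\Pi\rangle$, and the vectors of the connectors in $B$ form a basis of $V(B)$.
If $A$ contains a connector, then $V(A)=V$ and $\lambda(A)=|B|$.
If it does not, then $\lambda(A)\geq2m-1$.
In all cases, $\lambda(A)\geq\min\{|A|,|B|,m\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: counter}}
The binary matroid $M$ has more than $2k$ elements, and it is $k$-connected by Lemma \ref{lem: connected}.
By Lemma \ref{lem: largest}, $C$ and $D$ are largest circuits, and by \eqref{eq: value} their local connectivity is $k-2$. \qed

\begin{thebibliography}{99}
\bibitem{bb} J. Balogh and B. Bollob\'as, Unavoidable traces of set systems, \emph{Combinatorica} 25 (2005), 633--643.
\bibitem{chen} D. M. Chen, An improved bound for Smith's longest cycles conjecture via a forbidden subdivision, arXiv:2608.30353 (2026).
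\bibitem{cfg} G. Chen, R. J. Faudree, and R. J. Gould, Intersections of longest cycles in $k$-connected graphs, \emph{J. Combin. Theory Ser. B} 72 (1998), 143--149.
\bibitem{glsty} C. Groenland, S. Longbrake, R. Steiner, J. Turcotte, and L. Yepremyan, Longest cycles in vertex-transitive and highly connected graphs, \emph{Bull. Lond. Math. Soc.} 57 (2025), 2975--2990.
\bibitem{mnz} J. Ma, B. Ning, and Z. Zhao, Longest cycles intersect linearly in highly connected graphs, arXiv:2609.20724 (2026).
\bibitem{mz} J. Ma and Z. Zhao, Intersections of longest cycles in vertex-transitive and highly connected graphs, arXiv:2508.17438 (2025).
\bibitem{mcg05} S. McGuinness, Circuits through cocircuits in a graph with extensions to matroids, \emph{Combinatorica} 25 (2005), 439--450.
\bibitem{mcg24} S. McGuinness, Skew circuits and circumference in a binary matroid, arXiv:2406.13861 (2024).
\bibitem{mrww} N. McMurray, T. J. Reid, B. Wei, and H. Wu, Largest circuits in matroids, \emph{Adv. in Appl. Math.} 34 (2005), 213--216.
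\bibitem{oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.
\bibitem{tutte} W. T. Tutte, Menger's theorem for matroids, \emph{J. Res. Nat. Bur. Standards Sect. B} 69B (1965), 49--53.
\end{thebibliography}

\appendix
\section{The Random Code for Claim \ref{claim: code}}
\label{section: code}
Let $\ell$ be a large multiple of $4$, and set $L=3\ell/4$ and $d=\lfloor\sqrt\ell\rfloor$.
Fix a word $f\in\F^\ell$ of weight $L$, and choose $u_1,\dots,u_d\in\F^\ell$ independently and uniformly at random.
Define
\[ \K=\langle f,u_1,\dots,u_d\rangle,\qquad \K_0=\langle u_1,\dots,u_{d-m+1}\rangle. \]

Every sum of generators that involves some $u_i$ is uniformly distributed.
By Hoeffding's inequality, all such sums have weight between $0.49\ell$ and $0.51\ell$, except with probability at most $2^{d+2}e^{-\ell/5000}$.
For a fixed nonempty set of coordinates, the probability that every generator of $\K_0$ has even weight on it is $2^{-(d-m+1)}$.
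So this happens for no such set of size at most $2m+1$, except with probability at most $\ell^{2m+1}2^{-(d-m+1)}$.
Both bounds tend to zero as $\ell\to\infty$, and we fix an outcome that avoids both events.

The weight bounds show that the generators are independent, so $\K_0$ has codimension $m$ in $\K$ and does not contain $f$.
They also show that every word other than $f$ has weight at most $L-3$.
If a word $u\notin\{0,f\}$ were contained in $f$, then the weights of $u$ and $u+f$ would sum to $0.75\ell$, which is less than $0.98\ell$.
This proves (i).

If $\K_0$ did not project onto $\F^J$, then all of its words would have even weight on some nonempty subset of $J$.
Together with the lower bound on weights, this proves (ii).

Finally, the support of a two-dimensional subspace has size equal to half the total weight of its three nonzero words.
For a subspace of $\K$, this is at least $0.735\ell$, which proves (iii). \qed

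\end{document}
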